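\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vw}{\boldsymbol{w}}

\begin{document}

\begin{center}
{\Large \bf A short proof of the resolution of sigma-fields
for multiparticle finite-state action evolutions}
\end{center}

\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Ito, Sera and Yano decomposed the observation of a multiparticle
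finite-state action evolution into a part of the driving noise,
the remote past and a uniform third noise.
We derive their theorem, together with its non-stationary version,
from one lemma on uniqueness in law.
No structure theory of semigroups or of infinite convolutions is needed;
the only result we quote is the convergence theorem for finite Markov chains.
\end{abstract}

\section{Introduction}

Our subject is the recursion
\begin{align}
X_k = N_k X_{k-1} , \quad k \in \bZ ,
\label{eq: recursion}
\end{align}
in which a state is moved at every time by a fresh random mapping $N_k$.
There is no initial time, and one asks what is needed,
besides the mappings, to recover the states.
Write $\cF^X_k$, $\cF^N_k$ and $\cF^{X,N}_k$ for the $\sigma$-fields
generated up to time $k$ by $X$, by $N$ and by both.
A natural guess is that the \emph{remote past}
$\cF^X_{-\infty} = \bigcap_k \cF^X_k$ supplies what is missing.

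The guess fails already when the $X_k$ are independent fair signs
and $N_k$ is multiplication by $X_k X_{k-1}$.
The remote past is then trivial, and yet $X_0$ is independent of $N$,
because $(-X,N)$ has the same law as $(X,N)$.
Ito, Sera and Yano \cite{ISY} identified the missing \emph{third noise}
for systems of several particles in a finite set.
We show that their theorem follows from the same kind of symmetry.

\subsection{Action evolutions}

Fix a non-empty finite set $V$ and a probability $\mu$ on the set of
mappings from $V$ to $V$. Let $S$ be the semigroup generated,
under composition, by the support $\cS(\mu)$.
It acts on $V^m$ entry by entry, and on each of its left ideals
by left multiplication.

\begin{Def}
Let $E$ be a finite set on which $S$ acts.
A \emph{$\mu$-evolution in $E$} is a pair $(X,N)$ satisfying
\eqref{eq: recursion} a.s., where each $X_k$ takes values in $E$,
and each $N_k$ has law $\mu$ and is independent of $\cF^{X,N}_{k-1}$.
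When $E = V^m$ we speak of an \emph{$m$-particle $\mu$-evolution}
and write $\bX$ for $X$.
\end{Def}

We put $N_{k,j} = N_k N_{k-1} \cdots N_{j+1}$ for $j<k$.
The convolution $\alpha * \beta$ is the law of $ab$ for independent
$a$ and $b$ with laws $\alpha$ and $\beta$;
thus $N_{k,k-n}$ has law $\mu^n := \mu * \cdots * \mu$.
The uniform law on a finite set $A$ is $\omega_A$,
and $V^m_\times$ is the set of $m$-tuples with distinct entries.
Relations between random variables or between $\sigma$-fields
are understood up to null sets.

\subsection{The semigroup of mappings} \label{sec: semigroup}

From now on $m = \min \{ \#(sV) : s \in S \}$ is the least rank in $S$.
A set $sV$ with $s \in S$ and $\#(sV) = m$ is called an \emph{F-clique},
and $W_\mu \subset V^m_\times$ denotes the set of all enumerations of F-cliques.
Every element of a finite semigroup has an idempotent power,
so $S$ contains idempotents of rank $m$. Fix one, call it $e$, and set
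\begin{align*}
I = Se , \qquad G = eSe , \qquad L = \{ l \in I : el = e \} .
\end{align*}

\begin{Prop} \label{prop: algebra}
The set $G$ is a group with identity $e$, acting on the enumerations of $eV$.
Let $W$ be any set of representatives of the orbits. Then:
\begin{enumerate}
\item the product $L \times G \to I$ is bijective, with inverse
$y \mapsto (y^L,y^G) := (y(ey)^{-1}, ey)$;
\item the product $I \times W \to W_\mu$ is bijective;
\item $Sy = I$ for every $y \in I$.
\end{enumerate}
\end{Prop}

The proof is in Section \ref{sec: cliques}.
By (i) and (ii), $W_\mu = LGW$, and each $\vx \in W_\mu$
is uniquely written as $\vx^L \vx^G \vx^W$ with factors in $L$, $G$ and $W$.

\subsection{Cyclic classes} \label{sec: cyclic}

Consider the Markov chain on $I$ which jumps from $y$ to $fy$,
where $f$ has law $\mu$. It is irreducible by
Proposition \ref{prop: algebra} (iii).
We apply to it the following textbook fact;
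see \cite[Section 1.8]{Nor}.

\begin{Prop} \label{prop: MC}
Let an irreducible Markov chain on a finite set $I$ have period $p$.
There are a partition $(I_r)_{r \in \bZ/p\bZ}$ of $I$
and probabilities $\pi_r$ with support $I_r$ such that
every step from $I_r$ leads into $I_{r+1}$, and such that,
from any starting point in $I_r$, the law after $np$ steps
converges to $\pi_r$ as $n \to \infty$.
\end{Prop}

Number the classes so that $e \in I_0$, and define the \emph{degree}
$d(s) \in \bZ/p\bZ$ of $s \in S$ by $se \in I_{d(s)}$.
A product of $n$ elements of $\cS(\mu)$ has degree $n$. Hence
\begin{align*}
d(st) = d(s) + d(t) \quad (s,t \in S) ,
\qquad I_r = \{ y \in I : d(y) = r \} .
\end{align*}
In particular idempotents have degree $0$,
and $d(y^G) = d(ey) = d(y)$ for $y \in I$.
Choose any $\gamma \in G$ of degree $1$,
for instance $efe$ with $f \in \cS(\mu)$, and set
\begin{align*}
H = \{ g \in G : d(g) = 0 \} , \qquad
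C = \{ e,\gamma,\ldots,\gamma^{p-1} \} .
\end{align*}
Then $H$ is a normal subgroup of $G$, and each $g \in G$ is uniquely
written as $g^C g^H$ with $g^C \in C$ and $g^H \in H$;
here $g^C$ is the element of $C$ with the same degree as $g$.
Finally, let $\lambda$ be the image of $\pi_0$ under $y \mapsto y^L$.

\subsection{Main result}

The following is the main theorem of \cite{ISY}.

\begin{Thm}[Ito--Sera--Yano] \label{thm: main}
Let $(\bX,N)$ be a stationary $m$-particle $\mu$-evolution
such that the common law $\Lambda$ of the $\bX_k$ is carried by $V^m_\times$.
There exist random variables $Y_C$ in $C$, $Z_W$ in $W$
and $U_k$ in $H$ such that the following hold for all $k \in \bZ$.
\begin{enumerate}
\item
$\bX_k \in W_\mu = LGW$. The factors $\bX_k^L$, $\bX_k^G$, $\bX_k^W$
are independent, with laws $\lambda$, $\omega_G$, $\Lambda_W$,
where $\Lambda_W$ is the image of $\Lambda$ under $\vx \mapsto \vx^W$.
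Thus $\Lambda = \lambda * \omega_G * \Lambda_W$.

\item
$\bX_k^G = (\gamma^k Y_C)^C U_k$, and $U_k$ has law $\omega_H$.

\item
$\bX_k^W = Z_W$.

\item
Put $M^G_j = \bX_j^G (\bX_{j-1}^G)^{-1}$ and
$M^G_{k,j} = \bX_k^G (\bX_j^G)^{-1} = M^G_k \cdots M^G_{j+1}$. Then
\begin{align}
\bX_j = \bX_j^L (M^G_{k,j})^{-1} (\gamma^k Y_C)^C U_k Z_W , \quad j \le k .
\label{eq: factorization}
\end{align}

\item
Put $\cG^N_k = \sigma(\bX_j^L, M^G_j : j \le k)$. Then
\begin{gather}
\cG^N_k \subset \cF^N_k ,
\label{eq: reduced} \\
\cF^{\bX}_k = \cG^N_k \vee \cF^{\bX}_{-\infty} \vee \sigma(U_k) ,
\label{eq: resolution} \\
\cF^{\bX}_{-\infty} = \sigma(Y_C,Z_W) ,
\label{eq: remote} \\
\text{$\sigma(N)$, $\cF^{\bX}_{-\infty}$ and $\sigma(U_k)$ are independent.}
\label{eq: independent}
\end{gather}

\item
$Y_C$ and $Z_W$ are independent, with laws $\omega_C$ and $\Lambda_W$.
\end{enumerate}
\end{Thm}

In \cite{ISY} the objects $e$, $L$, $G$, $H$, $p$, $\gamma$ and $\lambda$
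(written $\eta^L$ there) are obtained from a cluster point $\eta$ of $(\mu^n)$.
Section \ref{sec: appendix} verifies that they are the same as ours,
for every choice allowed in that paper.

\begin{Rem} \label{rem: Wmu}
The set $W_\mu$ is described in two ways in \cite{ISY}:
in Section 3 as we did, and in Section 1 as the set of
$\vx \in V^m_\times$ such that $S\vx \subset V^m_\times$.
The latter set contains the former and can be larger, as happens when
$\#V = 2$ and $\mu$ is the point mass at a constant mapping.
The identity $W_\mu = LGW$ must therefore be read with our description.
Nothing else is affected: $\bX_k$ lies in both sets, and for both
$eW_\mu$ is the set of enumerations of $eV$.
\end{Rem}

\subsection{Historical remarks}

The problem comes from Tsirelson's equation in discrete time,
studied on the torus by Yor \cite{Yor} and on compact groups by
Akahori--Uenishi--Yano \cite{AUY} and Hirayama--Yano \cite{HY}.
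Brossard--Leuridan \cite{BL} showed, on general state spaces, that
the law of $X$ given $N$ and the remote past is diffuse
or uniform on a finite set.

The only proof of Theorem \ref{thm: main} known to us is the original one.
It starts from the Rees decomposition and from the theorems on idempotent
measures and on convolution powers in finite semigroups \cite[Chapters 1, 2]{HM}.
It then classifies the invariant laws, proves a further limit theorem
for the $H$-factor of $\delta_{a_n} * \mu^n * \delta_{b_n}$,
applies it at random times to obtain \eqref{eq: independent},
and deduces \eqref{eq: remote} from a lemma on independent $\sigma$-fields.
The non-stationary case takes a separate reduction.

We replace these steps by Lemma \ref{lem: unique}:
a $\mu$-evolution in $I$ with a prescribed degree at time $0$ is unique in law.
It follows that conditioning further on the remote past does not change the law,
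which gives \eqref{eq: remote}.
Neither does right multiplication by an element of $H$,
which gives \eqref{eq: independent}.

The individual devices have precedents.
Uniqueness in law by Perron--Frobenius theory, and its use to show that
the remote past is trivial, appear for aperiodic one-particle evolutions
in Yano \cite[Section 2.3]{Yano}.
That cyclic classes generate the tail $\sigma$-field of a recurrent chain
is due to Blackwell--Freedman \cite{BF}.
Translation of solutions by group elements is central in \cite{AUY},
and our opening example is a case of Vinokurov's, as presented in \cite{BL}.
The passage to a process in $Se$ in Subsection \ref{sec: factor}
follows \cite{ISY}; it waits for a fixed word to occur in the noise,
as in coupling from the past \cite{PW}.
Our contribution is to read $H$, $p$ and $\lambda$ off the cyclic classes
of the chain on $Se$, after which these devices suffice for the whole theorem.

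\subsection{Organization}

Section \ref{sec: example} treats an example.
Section \ref{sec: cliques} proves Proposition \ref{prop: algebra}
and the uniqueness lemma, and Section \ref{sec: proof} proves
Theorem \ref{thm: main}.
Section \ref{sec: nonstationary} drops stationarity.
Section \ref{sec: appendix} is an appendix comparing our notation
with that of \cite{ISY}.

\section{Example} \label{sec: example}

We revisit the example of \cite[Section 2]{ISY}.
Let $V = \{1,\ldots,5\}$ and let $\mu$ be uniform on the mappings
$f = [2,3,4,1,5]$ and $g = [2,5,5,2,4]$, given by their lists of values.
The mapping $f$ exchanges $A = \{1,3,5\}$ and $B = \{2,4,5\}$,
and $g$ maps each of them onto $B$.
So $m = 3$, and we may take $e = g^3 = [4,2,2,4,5]$.
On $B$, the element $ege = g$ is a $3$-cycle and $ef^2e$ is a transposition.
Hence $G$ is the symmetric group of $B$ and $W$ is a single point.
Taking degrees in $efe = e$ gives $1 = 0$, so $p = 1$ and $H = G$.
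Thus the remote past is trivial
and the third noise is a uniform permutation of $B$.

Here $L = \{e,fe\}$, and $\bX_k^L = fe$ exactly when
an odd number of $f$'s have occurred since the last $g$.
Therefore $\lambda\{fe\} = 1/3$.
On the event $\{\bX_1^L = fe\}$ we have $M_1^G = efe = e$,
whereas $M_1^G = g$ with positive probability.
So the independence in Theorem \ref{thm: main} (i)
does not extend to the whole processes $\bX^L$ and $\bX^G$.

\section{F-cliques and uniqueness in law} \label{sec: cliques}

\begin{proof}[Proof of Proposition \ref{prop: algebra}]
Every $s \in S$ is injective on $eV$, since otherwise $se$ has rank less than $m$.
Every $y \in I$ satisfies $y = ye$, so is determined by its restriction to $eV$.
Restriction therefore embeds the semigroup $G$ in the finite group of
permutations of $eV$. Hence $G$ is a group, and its identity is $e$.

(i) If $y = lg$ with $l \in L$ and $g \in G$, then $g = ey$ and $l = y(ey)^{-1}$.
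Conversely, for any $y \in I$ these formulas define
$g \in G$ and $l \in L$ with $lg = y$.

(ii) For $y \in I$ and $\vw \in W$, the tuple $y\vw$ enumerates the F-clique $yV$.
If $\vx$ enumerates an F-clique $sV$, then $s$ maps $eV$ bijectively onto $sV$,
so $\vx = (sg)\vw$ for some $g \in G$ and $\vw \in W$, and $sg \in I$.
If $y\vw = y'\vw'$, then $(ey)\vw = (ey')\vw'$, so $\vw = \vw'$.
Then $y$ and $y'$ agree on $eV$, and $y = y'$.

(iii) For $y,y' \in I$ we have $y'(ey)^{-1}y = y'(ey)^{-1}ey = y'$.
\end{proof}

\begin{Lem}[Uniqueness in law] \label{lem: unique}
Let $(Y,N)$ be a $\mu$-evolution in $I$ such that $d(Y_0)$ is a constant $r$.
Then $Y_k$ has law $\pi_{k+r}$ for every $k$,
and the law of $(Y,N)$ is determined by $r$.
\end{Lem}

\begin{proof}
Since $d(Y_k) = d(Y_{k-1}) + 1$, we have $Y_k \in I_{k+r}$ for all $k \in \bZ$.
Hence, for every $n \ge 1$, the law of $Y_k = N_{k,k-np} Y_{k-np}$
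is a mixture of the laws $\mu^{np} * \delta_y$ with $y \in I_{k+r}$.
These finitely many laws all tend to $\pi_{k+r}$ by Proposition \ref{prop: MC},
which proves the first claim.
For each $j$, the sequence $(Y_k,N_k)_{k>j}$ is a fixed function of
the independent variables $Y_j, N_{j+1}, N_{j+2}, \ldots$,
whose laws are now known. This proves the second.
\end{proof}

\section{Proof of the main theorem} \label{sec: proof}

Stationarity will be used only in Subsection \ref{sec: stationary}.
Until then, $(\bX,N)$ is any $m$-particle $\mu$-evolution
with $\bX_k \in V^m_\times$ for all $k$.

\subsection{Factorizing $\bX_k$} \label{sec: factor}

Fix $k$. The mapping $e$ is a product of, say, $n$ elements of $\cS(\mu)$.
Almost surely one of the iid blocks $N_{k-in,k-(i+1)n}$, $i \ge 0$, equals $e$,
so that
\begin{align}
T = \max \{ j<k : N_{k,j} \in I \}
\label{eq: T}
\end{align}
is finite. We have $\bX_k = N_{k,T} \bX_T = N_{k,T} (e\bX_T)$.
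As the entries of $\bX_k$ are distinct, $e\bX_T$ enumerates $eV$,
and so $e\bX_T = g\vw$ for some random $g \in G$ and $\vw \in W$. Consequently
\begin{align}
\bX_k = (N_{k,T}\, g) \vw \in W_\mu ,
\qquad
\bX_k^L = (N_{k,T})^L \ \text{is $\cF^N_k$-measurable}.
\label{eq: L}
\end{align}

Put $Y_k = \bX_k^L \bX_k^G \in I$.
Since $Y_k \bX_k^W = (N_k Y_{k-1}) \bX_{k-1}^W$,
Proposition \ref{prop: algebra} (ii) shows that
\begin{align*}
Y_k = N_k Y_{k-1} , \qquad
\bX_k^W = \bX_{k-1}^W =: Z_W \quad \text{for all $k$}.
\end{align*}
Multiplying the first identity by $e$ on the left gives
$M_k^G = e N_k \bX_{k-1}^L$, and \eqref{eq: reduced} follows from \eqref{eq: L}.
Taking degrees in it gives $d(\bX_k^G) = k + d(\bX_0^G)$.
So, if we define
\begin{align*}
Y_C = (\bX_0^G)^C , \qquad U_k = (\bX_k^G)^H ,
\end{align*}
then $\bX_k^G = (\gamma^k Y_C)^C U_k$.
Substituting this in $\bX_j = \bX_j^L (M^G_{k,j})^{-1} \bX_k^G Z_W$
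gives \eqref{eq: factorization}.

The pair $(Y_C,Z_W)$ is a.s.\ a function of $\bX_k$ for every $k$.
Letting $k \to -\infty$ in these functions,
we may take it to be $\cF^{\bX}_{-\infty}$-measurable.
The inclusion $\subset$ in \eqref{eq: resolution}
now follows from \eqref{eq: factorization},
and the other inclusion holds by the definitions.

\subsection{Determining the remote past noise} \label{sec: remote}

Fix $(c,\vw)$ such that the event $A = \{ Y_C = c,\ Z_W = \vw \}$
has positive probability.
Let $B \in \cF^{\bX}_{-\infty}$ be a subset of $A$ of positive probability,
and write $\bP_B = \bP(\,\cdot \mid B)$.
For every $k$ we have $B \in \cF^{\bX,N}_{k-1}$, so under $\bP_B$
the mapping $N_k$ still has law $\mu$ and is still independent of $\cF^{\bX,N}_{k-1}$.
For $g \in G$, the process $Yg = (Y_k g)_{k \in \bZ}$
satisfies the same recursion as $Y$. Thus
\begin{align}
\text{under $\bP_B$, $(Yg,N)$ is a $\mu$-evolution in $I$ with $d(Y_0 g) = d(cg)$.}
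\label{eq: key}
\end{align}

Take $g = e$. By Lemma \ref{lem: unique}, the process $\bX = Y\vw$
has the same law under $\bP_B$ as under $\bP_A$.
Since $B \in \sigma(\bX)$, this gives $\bP_A(B) = \bP_B(B) = 1$.
So the finitely many events $A$ are atoms of $\cF^{\bX}_{-\infty}$,
which is \eqref{eq: remote}.

\subsection{Finding the third noise} \label{sec: third}

Take $B = A$ and $g = h \in H$ in \eqref{eq: key}.
By Lemma \ref{lem: unique}, the pairs $(Yh,N)$ and $(Y,N)$
have the same law under $\bP_A$.
Replacing $Y_k$ by $Y_k h$ replaces $U_k = (eY_k)^H$ by $U_k h$.
Hence, for any measurable set $D$, the probability $\bP_A(U_k = u,\ N \in D)$
is the same for all $u \in H$.
As $N$ is iid with law $\mu$ under $\bP_A$, we obtain
\begin{align*}
\bP_A(U_k = u,\ N \in D) = \frac{\bP_A(N \in D)}{\# H} = \frac{\bP(N \in D)}{\# H} .
\end{align*}
In view of \eqref{eq: remote}, this says that $U_k$ has law $\omega_H$
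and that \eqref{eq: independent} holds. Claims (ii)--(v) are proved.

Next take $B = A$ and $g \in G$ with $d(cg) = -k$.
By Lemma \ref{lem: unique}, $Y_k g$ has law $\pi_0$ under $\bP_A$.
So $\bX_k^L = (Y_k g)^L$ has law $\lambda$ under every $\bP_A$,
and hence under $\bP$.

\subsection{Using stationarity} \label{sec: stationary}

Suppose now that all $\bX_k$ have the same law $\Lambda$.
Then the law of
\begin{align*}
\big( (\bX_k^G)^C, \bX_k^W \big) = \big( (\gamma^k Y_C)^C, Z_W \big)
\end{align*}
does not depend on $k$.
The maps $c \mapsto (\gamma^k c)^C$ are the rotations of the cycle $C$,
so $\bP(Y_C = c,\ Z_W = \vw)$ does not depend on $c$. This is (vi).
By \eqref{eq: L}, \eqref{eq: independent} and (vi),
the four variables $\bX_k^L$, $Y_C$, $U_k$ and $Z_W$ are independent.
Finally, $\bX_k^G = (\gamma^k Y_C)^C U_k$ is uniform on $CH = G$.
This gives (i) and finishes the proof of Theorem \ref{thm: main}. \qed

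\section{The non-stationary case} \label{sec: nonstationary}

The same proof yields the extension given in \cite[Section 5]{ISY}.

\begin{Thm}
Let $(\bX,N)$ be an $m$-particle $\mu$-evolution
whose $m$ trajectories are a.s.\ pairwise different.
Then $\bX_k \in W_\mu$, the factor $\bX_k^L$ has law $\lambda$,
and (ii)--(v) of Theorem \ref{thm: main} hold. The law of $\bX_k$ is
\begin{align*}
\sum_{c \in C} \sum_{\vw \in W} \bP(Y_C = c,\ Z_W = \vw) \,
\lambda * \delta_{\gamma^k c} * \omega_H * \delta_{\vw} .
\end{align*}
\end{Thm}

\begin{proof}
With $T$ as in \eqref{eq: T}, the entries of $\bX_k$ lie in the F-clique $N_{k,T}V$,
on which every $s \in S$ is injective by the minimality of $m$.
So two particles which are apart at one time are apart at all later times.
By the recursion they were also apart at all earlier times.
Thus $\bX_k \in V^m_\times$ for all $k$,
and Subsections \ref{sec: factor}--\ref{sec: third} apply.
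The formula follows from $\bX_k = \bX_k^L (\gamma^k Y_C)^C U_k Z_W$
and the independence of $\bX_k^L$, $U_k$ and $(Y_C,Z_W)$.
\end{proof}

\section{Appendix: Comparison with infinite convolutions} \label{sec: appendix}

This section only matches notation, and is not used above.
In \cite{ISY}, one takes the idempotent cluster point $\eta$ of $(\mu^n)$
and an idempotent $e \in \cS(\eta)$.
The other objects, which we mark with primes, are specified as follows.
\begin{itemize}
\item
$G' = eKe$, where $K \ni e$ is the minimal ideal of $S$;
$H' = e\cS(\eta)e$; and $p'$ is the index of $H'$ in $G'$.
\item
$L'$ is the set of idempotents in $\cS(\eta)e$,
and $\eta^L$ is the image of $\eta$ under $z \mapsto ze(eze)^{-1}$.
\item
$\gamma' \in G'$ satisfies, when $p'>1$,
$\mu * \eta = \eta^L * \delta_{\gamma'} * \omega_{H'} * \eta^R$,
where $\eta^R$ is a probability carried by idempotents.
\item
$W'$ is a minimal subset of $eW_\mu$ such that $G'W' = eW_\mu$.
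\end{itemize}

\begin{Prop}
The idempotent $e$ has rank $m$. For this $e$ we have
$(G',H',p',L',\eta^L) = (G,H,p,L,\lambda)$,
and $\gamma'$ and $W'$ are admissible choices of $\gamma$ and $W$.
\end{Prop}

\begin{proof}
By the block argument preceding \eqref{eq: T},
applied to any element of rank $m$, the $\mu^n$-probability of having rank $m$
tends to $1$. So all elements of $\cS(\eta)$, including $e$, have rank $m$.
Since $eSe \subset K$, we have $G' = eSe = G$.

Let $\mu^{n_i} \to \eta$ with $n_i \to \infty$.
For large $i$ we have $\mu^{n_i}\{e\} > 0$, so $n_i \equiv d(e) = 0 \pmod p$.
Hence $d = 0$ on $\cS(\eta)$, and Proposition \ref{prop: MC} gives
\begin{align*}
\eta * \delta_e = \lim_{i \to \infty} \mu^{n_i} * \delta_e = \pi_0 .
\end{align*}
It follows that $\eta^L = \lambda$ and $\cS(\eta)e = I_0 = LH$,
whence $H' = eLH = H$ and $p' = p$.
For $l \in L$ and $h \in H$ we have $hl = hel = h$, so $(lh)^2 = lh^2$.
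Thus $lh$ is idempotent exactly when $h = e$, and $L' = L$.
Comparing degrees on the two sides of the identity for $\mu * \eta$
gives $d(\gamma') = 1$; for $p = 1$ there is nothing to check.
Lastly, by Remark \ref{rem: Wmu}, the condition on $W'$ means that
it contains exactly one point from each $G$-orbit of enumerations of $eV$.
\end{proof}

\end{document}
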